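\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[itemize]{topsep=0.5ex, leftmargin=1cm, itemsep=-2pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Chat}{\hat{\mathbb C}}
\newcommand{\g}{\gamma}
\renewcommand{\Im}{\operatorname{Im}}

\title{Short proofs of the root-invariance of Loewner energy\\
and the regularity of driving functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rohde and Wang proved that the driving function of a $C^{1,\beta}$ curve has half a derivative less than the curve, and used this to show that the Loewner energy of a loop does not depend on its root. We give short, mutually independent proofs of both theorems. The regularity is read off from a Schwarz--Christoffel formula for the driving function, and the root is moved by straightening one small arc after another. The formula also shows that the logarithmic loss in the regularity theorem can be removed for $\beta=1$, but not for $\beta=1/2$.
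\end{abstract}

\section{Introduction}

A simple curve $\eta$ growing from $0$ into the upper half-plane $\HH$ is determined by its Loewner driving function $W_t=g_t(\eta(t))$. Here $g_t$ is the conformal map from $\HH\setminus\eta[0,t]$ onto $\HH$, and both $g_t$ and the time $t$ are normalized by $g_t(z)=z+2t/z+o(1/z)$ at infinity. The Dirichlet integral $\frac12\int\dot W_t^2\,dt$ is the \emph{chordal Loewner energy} of Friz and Shekhar \cite{FS} and Wang \cite{W1}.

Rohde and Wang \cite{RW} extended this energy to simple loops $\g:\R/\mathbb Z\to\Chat$. The loop energy $I^L(\g,\g(a))$ rooted at $\g(a)$ is the limit, as $b\searrow a$, of the energy of the chord $\g[b,a+1]$ in $\Chat\setminus\g[a,b]$. Their paper has two main results, and we give simpler proofs of both. The first is:

\begin{theorem}[{\cite[Thm.~1.1]{RW}}]\label{thm_root}
For every simple loop $\g$, the energy $I^L(\g,\g(a))\in[0,\infty]$ is the same for all $a$.
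\end{theorem}

The second compares the smoothness of a curve with that of its driving function. Wong \cite{Wong} and Lind and Tran \cite{LT} showed that, apart from borderline exponents, a $C^\alpha$ driving function with $\alpha>1/2$ produces a $C^{\alpha+1/2}$ curve. Earle and Epstein \cite{EE} had shown that a $C^n$ curve, $n\ge2$, has a $C^{n-1}$ driving function at positive times. The converse of Wong's theorem was obtained in \cite{RW}.

\medskip
\noindent{\bf Conventions:}
Following \cite{RW}, a simple $C^1$ arc $\g:[0,S]\to\CC\setminus(0,\infty)$, parametrized by arclength, is \emph{tangentially attached} to $\R_+=[0,\infty)$ if $\g(0)=0$ and $\g'(0)=-1$. We put $\g(s)=-s$ for $s<0$ and let
\[
M=\sup_{s<s'\le S}\frac{s'-s}{|\g(s')-\g(s)|}<\infty
\]
be the chord-arc constant of the extended curve. The $\beta$-H\"older seminorm of $\g'$ is written $\|\g\|_{1,\beta}$, and $W:[0,T]\to\R$ is the driving function of the curve $\eta=\sqrt\g$ in $\HH$.

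\begin{theorem}\label{thm_reg}
Suppose that $\g$ is tangentially attached to $\R_+$ and of class $C^{1,\beta}$, where $0<\beta\le1$. Then, on all of $[0,T]$,
\begin{itemize}
\item $W\in C^{0,\beta+1/2}$ if $\beta<1/2$;
\item $|W_t-W_{t-h}|\le Ch\log(1/h)$ and $|W_t-2W_{t-h}+W_{t-2h}|\le Ch$ for $0<h\le1/2$, if $\beta=1/2$;
\item $W\in C^{1,\beta-1/2}$ and $\dot W_0=0$ if $1/2<\beta\le1$.
\end{itemize}
The norms and the constant $C$ are bounded in terms of $\beta$, $\|\g\|_{1,\beta}$, $S$ and $M$.
\end{theorem}

This contains \cite[Thm.~1.5]{RW}, where the modulus of continuity has a logarithmic factor for $\beta=1$ as well as for $\beta=1/2$. Whether these factors are needed is left open in \cite[Sec.~4.1]{RW}. Theorem~\ref{thm_reg} removes the one at $\beta=1$, and an example in Section~\ref{sec_sharp} shows that the other must stay.

Let us compare our arguments with the earlier ones. In \cite{RW}, Theorem~\ref{thm_root} is first proved for smooth loops, by moving the root along circular arcs. This uses the regularity theorem and a restriction formula involving Brownian loops. General loops are then approximated by energy minimizers, whose smoothness comes from a classification of geodesic pairs. Another proof follows from Wang's identification of $I^L$ with the universal Liouville action \cite{W2}, which passes through determinants of Laplacians.

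From \cite{RW} we keep the use of chordal reversibility, circular arcs and lower semicontinuity. But we create each circular arc just when it is needed, by mapping the complement of a small arc of the loop onto $\CC\setminus\R_+$. This costs no energy and changes the conformal welding only on that arc, so the smoothness of the loops never has to be examined. The link between circular arcs and energy minimization under welding constraints is due to Wang \cite{W3}, who takes root-invariance as known; see also Mesikepp \cite{Mes}. Proceeding by small steps that do not increase the energy is in the spirit of Sung's proof of reversibility \cite{Sung}.

For the regularity, the proof in \cite{RW} maps out an initial piece of the curve, shows that the remainder is again smooth by estimating angular derivatives up to order two, and compares it with straight slits. We replace these steps by the identity
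\begin{equation}\label{eq_intro}
W_t=-\frac1\pi\int_0^t\ell(r,t)\,d\vartheta(r),
\end{equation}
where $\vartheta(r)$ is the tangent angle of $\g$ at capacity time $r$, and $\ell(r,t)$ is the length of the interval onto which $g_t$ maps the two sides of $\eta[r,t]$. As $\ell(r,t)$ is comparable to $\sqrt{t-r}$, the driving function behaves like an integral of order $1/2$ of the angle. For slits made of finitely many trajectories of a quadratic differential, such as lattice paths, Tsai \cite[Thm.~1.2]{Tsai} obtained the analogous finite sum, by the same expansion at infinity that we use. Opening the slit by a square root at its tip is taken from \cite{RW}, where $\dot W$ is also expressed as a singular integral of a tangent angle when $\beta>1/2$.

Section~\ref{sec_loop} contains the proof of Theorem~\ref{thm_root} and Section~\ref{sec_reg} that of Theorem~\ref{thm_reg}. Either can be read without the other. Section~\ref{sec_comments} discusses sharpness and the constants.

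\section{The loop Loewner energy}\label{sec_loop}

\subsection{Facts about chords}\label{sec_chordal}

The energy of a simple curve in a simply connected domain, starting at one prime end and aimed at another, is defined by mapping to $(\HH,0,\infty)$. It is infinite if the driving function is not absolutely continuous. By definition, the energy is conformally invariant and vanishes along the hyperbolic geodesic. It is also \emph{additive}: the energy of a chord is that of an initial piece plus that of the remainder in the domain slit by this piece. We quote three further properties, all of which concern chords only.
\begin{itemize}
\item \emph{Reversibility} (\cite[Thm.~1.1]{W1}; see \cite{Sung} for a deterministic proof). A chord has the same energy in both directions.
\item \emph{Quasiconformality} (\cite[Prop.~2.1]{W1}). For each $A<\infty$ there is $K$ such that every chord in $(\HH,0,\infty)$ of energy at most $A$ equals $\varphi(i\R_+)$ for a $K$-quasiconformal homeomorphism $\varphi$ of $\HH$ fixing $0$ and $\infty$.
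\item \emph{Lower semicontinuity} (\cite[Lem.~2.7]{PW}). For each $A<\infty$, the chords in $(\HH,0,\infty)$ of energy at most $A$ form a compact set for the spherical Hausdorff distance.
\end{itemize}
We also need two classical facts about quasiconformal maps \cite[Ch.~I, II, IV]{LV}. Conformal and quasiconformal maps between Jordan domains are always extended to homeomorphisms of the closures in $\Chat$.
\begin{itemize}
\item \emph{Compactness.} Let $f_n$ be $K$-quasiconformal homeomorphisms between two fixed Jordan domains. Suppose that the preimages under $f_n$ of three fixed boundary points converge to three distinct points. Then a subsequence converges uniformly to a homeomorphism of the closures that is $K$-quasiconformal inside.
\item \emph{Removability.} If $\varphi$ is a quasiconformal homeomorphism of $\HH$, then a homeomorphism defined on $\HH$ and conformal off $\varphi(i\R_+)$ is conformal.
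\end{itemize}

\subsection{Straightening arcs}

For a simple loop $\g$ and an interval $J=[a,b]$ with $0<b-a<1$, let $E(\g,J)$ be the energy of the chord $\g[b,a+1]$ in $\Chat\setminus\g(J)$.

\begin{lemma}\label{lem_mono}
If $J'\subset J$, then $E(\g,J)\le E(\g,J')$. Equality holds if $\g(J)$ is an arc of a circle in $\Chat$.
\end{lemma}

\begin{proof}
We can move one endpoint at a time, so by reversibility it is enough to treat $J'=[a,b']$ and $J=[a,b]$. By additivity, $E(\g,J')$ is the sum of $E(\g,J)$ and the energy of $\g[b',b]$ in $(\Chat\setminus\g(J'),\g(b'),\g(a))$. If $\g(J)$ is circular, this piece follows the hyperbolic geodesic and has energy zero.
\end{proof}

In particular, $I^L(\g,\g(a))=\sup_bE(\g,[a,b])$.

Let $\Omega^+$ and $\Omega^-$ be the domains to the left and to the right of $\g$. Choose a conformal map $\psi:\Chat\setminus\g(J)\to\CC\setminus\R_+$ sending $\g(b)$ to $0$ and $\g(a)$ to $\infty$. The image of the chord $\g[b,a+1]$ and the ray $[0,\infty]$ together form a Jordan curve with complementary domains $\psi(\Omega^\pm)$. Hence the restrictions $\psi^\pm$ of $\psi$ to $\Omega^\pm$ extend to homeomorphisms of the closures. We say that the loop $\tilde\g=\psi^+\circ\g$ arises by \emph{straightening $\g$ on $J$}. By construction, $\tilde\g(J)=[0,\infty]$ is a circular arc, and
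\begin{equation}\label{eq_straight}
E(\tilde\g,J)=E(\g,J),\qquad
\psi^+\circ\g=\psi^-\circ\g\quad\text{outside the interior of }J.
\end{equation}

We now straighten a chain of short overlapping arcs. The result is a loop whose two sides are those of $\g$, glued together in almost the same way.

\begin{proposition}\label{prop_chain}
Let $J=[a,b]\subset(0,1)$. For every large $n$ there are a simple loop $\g_n$, conformal maps $f_n^\pm$ from $\Omega^\pm$ onto its two sides, and an increasing homeomorphism $\tau_n$ of $[0,1]$ such that
\[
\g_n=f_n^+\circ\g=f_n^-\circ\g\circ\tau_n,\qquad
\sup_u|\tau_n(u)-u|\le\frac2n,\qquad
E(\g_n,J)\le I^L(\g,\g(0)).
\]
\end{proposition}

\begin{proof}
Fix $n$ and put $t_k=kb/n$. Start from $\g_0=\g$ and $p_0=0$, with $f_0^\pm$ and $\tau_0$ the identity maps. For $k=1,\dots,n$, let $\g_k$ arise by straightening $\g_{k-1}$ on $J_k=[p_{k-1},t_k]$, with maps $\psi_k^\pm$. Set $f_k^\pm=\psi_k^\pm\circ f_{k-1}^\pm$, and define the homeomorphism $\tau_k$ by $\g_k=f_k^+\circ\g=f_k^-\circ\g\circ\tau_k$. By \eqref{eq_straight},
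\begin{equation}\label{eq_tau}
\tau_k=\tau_{k-1}\quad\text{outside the interior of }J_k.
\end{equation}
Thus $\tau_k$ is an increasing homeomorphism of $[0,1]$ that fixes every point of $[t_k,1]$. Complete the step by choosing $p_k<t_k$ so close to $t_k$ that both $p_k$ and $\tau_k(p_k)$ lie in $(t_{k-1},t_k)$.

All later intervals lie in $[p_k,b]$, so \eqref{eq_tau} gives $\tau_n(p_k)=\tau_k(p_k)\in(t_{k-1},t_k)$ for every $k\ge1$. Since $\tau_n$ is increasing, it moves no point by more than $2/n$.

The arc $\g_k(J_k)$ is circular, and $J_k\cap J_{k+1}=[p_k,t_k]$. By \eqref{eq_straight} and Lemma~\ref{lem_mono},
\[
E(\g_{k+1},J_{k+1})=E(\g_k,J_{k+1})\le E(\g_k,[p_k,t_k])=E(\g_k,J_k).
\]
For large $n$ we have $J_n\subset J$, and therefore
\[
E(\g_n,J)\le E(\g_n,J_n)\le E(\g_1,J_1)=E(\g,[0,t_1])\le I^L(\g,\g(0)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm_root}}

It is enough to show that $E(\g,J)\le A:=I^L(\g,\g(0))$ for every $J=[a,b]\subset(0,1)$. Indeed, letting $b\searrow a$ then gives $I^L(\g,\g(a))\le I^L(\g,\g(0))$, and the two roots can be exchanged. We may assume that $A<\infty$.

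Take $\g_n,f_n^\pm,\tau_n$ from Proposition~\ref{prop_chain}. Let $\chi_n:\Chat\setminus\g_n(J)\to\HH$ be a conformal map sending $\g_n(b)$ to $0$ and $\g_n(a)$ to $\infty$. The chord $\eta_n=\chi_n(\g_n[b,a+1])$ has energy at most $A$. Thus $\eta_n=\varphi_n(i\R_+)$, where $\varphi_n$ fixes $0$ and $\infty$ and is $K$-quasiconformal with $K$ independent of $n$. Precomposing $\varphi_n$ with a dilation, we arrange that $\varphi_n(i)=\chi_n(\g_n(0))$. Multiplying $\chi_n$ and $\varphi_n$ by the same positive number, we also arrange that $\varphi_n(1)=1$.

The conformal maps $G_n^\pm=\chi_n\circ f_n^\pm$ take $\Omega^\pm$ onto the two components of $\HH\setminus\eta_n$, and
\begin{equation}\label{eq_glue}
G_n^+(\g(u))=G_n^-(\g(\tau_n(u)))\qquad\text{for }u\in[0,a]\cup[b,1].
\end{equation}
So $\varphi_n^{-1}\circ G_n^\pm$ are $K$-quasiconformal maps from $\Omega^\pm$ onto the two quadrants of $\HH$. The preimages of $0,i,\infty$ are $\g(b),\g(0),\g(a)$ for the upper sign and $\g(b),\g(0),\g(\tau_n(a))$ for the lower sign. Compactness applies to these two sequences and to $\varphi_n$. Along a subsequence, therefore, $\varphi_n\to\varphi$ and $G_n^\pm\to G^\pm$ uniformly on the closures. Here $\varphi$ is quasiconformal, and $G^\pm$ map $\Omega^\pm$ conformally onto the two sides of $\eta=\varphi(i\R_+)$ in $\HH$, taking $\g[b,a+1]$ onto $\eta$.

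By \eqref{eq_glue}, $G^+=G^-$ on $\g[b,a+1]$. The two maps thus combine to a homeomorphism $G:\Chat\setminus\g(J)\to\HH$. Its inverse is conformal off $\eta$, hence conformal by removability. It follows that $E(\g,J)$ is the energy of $\eta$, which is at most $A$ by lower semicontinuity. \qed

\section{Proof of Theorem~\ref{thm_reg}}\label{sec_reg}

In Section~\ref{sec_formula} we derive \eqref{eq_intro} and find the size of its kernel. In Section~\ref{sec_diff} we take first and second differences of this identity.

\subsection{Notations}

From now on $\g$ is as in Theorem~\ref{thm_reg}. Positive constants $c,C$ depend only on $\beta,\|\g\|_{1,\beta},S,M$, and $X\asymp Y$ means $cY\le X\le CY$. We use the following notation, for $0\le r\le t\le T$:
\begin{itemize}
\item $\g'=-e^{i\theta}$, where $\theta$ is continuous and vanishes on $(-\infty,0]$, so that $|\theta(s)-\theta(s')|\le C|s-s'|^\beta$;
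\item $s(t)$ is the arclength at capacity time $t$, that is $\g(s(t))=\eta(t)^2$, and $\vartheta(t)=\theta(s(t))$;
\item $F_t(z)=g_t^{-1}(z+W_t)^2$ is a conformal map from $\HH$ onto $\CC\setminus\g(-\infty,s(t)]$. By Carath\'eodory's theorem it extends continuously to $\R$, and maps each of $(-\infty,0]$ and $[0,\infty)$ homeomorphically onto $\g(-\infty,s(t)]$;
\item for real $x$, we define $\sigma_t(x)$ by $F_t(x)=\g(\sigma_t(x))$, and put $v_t(x)=\theta(\sigma_t(x))$;
\item $-x_-(r,t)\le0\le x_+(r,t)$ are the preimages of $\g(s(r))$ under $F_t$, and $\ell=x_++x_-$. These three functions are continuous and decreasing in $r$.
\end{itemize}
We use two basic properties of $g_t$ \cite[Sec.~3.4, 4.1]{Law}. First, $|g_t(z)-z|\le3\max|\eta|\le3\sqrt S$. Hence $|W_t|\le4\sqrt S$ and
\begin{equation}\label{eq_size}
\Bigl|\,|F_t(z)|^{1/2}-|z|\,\Bigr|\le7\sqrt S.
\end{equation}
In particular $v_t(x)=0$ for $|x|>8\sqrt S$. Second, Loewner's equation $\partial_tg_t=2/(g_t-W_t)$, applied on either side of $\eta(r)$, gives
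\begin{equation}\label{eq_loewner}
\partial_t\bigl(x_\pm(r,t)\pm W_t\bigr)=\frac2{x_\pm(r,t)},
\qquad
\partial_t\ell=\frac2{x_+}+\frac2{x_-}\qquad(t>r).
\end{equation}

\subsection{A formula for the driving function}\label{sec_formula}

In the next two proofs we fix $t$, omit it from the notation, and write $s=s(t)$. We first need $v_t$ to be H\"older continuous uniformly in $t$. Any exponent will do, so Morrey's length-area argument \cite{Mor} suffices.

\begin{lemma}\label{lem_holder}
There is $\alpha=\alpha(M)\in(0,1)$ such that $|v_t(x)-v_t(x')|\le C|x-x'|^{\alpha\beta}$ for all $x,x'\in\R$.
\end{lemma}

\begin{proof}
We may assume that $|x|\le8\sqrt S$ and $|x-x'|\le1$. Let $A(\rho)$ and $d(\rho)$ be the area and the diameter of the image under $F$ of the half-disc $\{z\in\HH:|z-x|<\rho\}$, and let $L(\rho)$ be the length of the image of its semicircle. This last image and the subarc of $\g$ between its endpoints (possibly a point) form a Jordan curve of length at most $(1+M)L(\rho)$. The images of the half-disc and of its exterior in $\HH$ are connected and avoid this curve. They cover both of its sides near the image of the semicircle, so they lie in different complementary components. The second image is unbounded, so the first is inside. With the Cauchy--Schwarz inequality we get, for almost every $\rho$,
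\[
A(\rho)/\pi\le d(\rho)^2\le(1+M)^2L(\rho)^2\le\pi(1+M)^2\rho A'(\rho).
\]
Thus $\rho^{-2\alpha}A(\rho)$ is nondecreasing for $2\alpha=\pi^{-2}(1+M)^{-2}$. Also $A(2)\le C$ by \eqref{eq_size}. Integrating $d(u)^2/u\le CA'(u)$ over $[\rho,2\rho]$ now gives $d(\rho)^2\le CA(2\rho)\le C\rho^{2\alpha}$ for $\rho\le1$. Hence $|\sigma(x)-\sigma(x')|\le M|F(x)-F(x')|\le C|x-x'|^\alpha$, and we compose with $\theta$.
\end{proof}

The following is the Schwarz--Christoffel formula for a smooth slit.

\begin{lemma}\label{lem_SC}
For $z\in\HH$, with the branch of the logarithm that vanishes at infinity,
\begin{equation}\label{eq_SC}
\log\frac{F_t'(z)}{2z}=\frac1\pi\int_\R\frac{v_t(x)}{x-z}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
By reflection, $F$ has a Laurent expansion $z^2+2W_tz+O(1)$ at infinity, so
\begin{equation}\label{eq_infty}
\log\frac{F'(z)}{2z}=\frac{W_t}z+O(z^{-2}).
\end{equation}
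Let $V$ be the imaginary part of the left-hand side. We claim that $V$ is bounded in $\HH$ and has boundary values $v$ on $\R\setminus\{0\}$.

The function $\phi=\sqrt{F-\g(s)}$ maps $\HH$ conformally onto one side of the simple curve
\[
\Gamma(u)=u\sqrt{q(u)},\qquad q(u)=\frac{\g(s-u^2)-\g(s)}{u^2},\qquad u\in\R.
\]
With $q(0)=-\g'(s)$, the function $q$ is continuous and has no zeros. The same is then true of $\Gamma'(u)=-\g'(s-u^2)/\sqrt{q(u)}$. For large $|u|$ we have $q(u)=1-(s+\g(s))/u^2$. So $\Gamma$ is a $C^1$ Jordan curve in $\Chat$. By Lindel\"of's theorem \cite[Thm.~3.2]{Pom}, $\arg\phi'$ extends continuously to $\R$, where it gives the direction of the tangent to $\Gamma$. Moreover $\arg\phi$ is bounded near $0$, because $\Gamma$ is $C^1$ there.

Since $F'=2\phi\phi'$, it follows that $V=\arg\phi'+\arg\phi-\arg z$ is bounded near $0$ and continuous up to $\R\setminus\{0\}$. By \eqref{eq_infty} it is bounded in $\HH$. For real $x\ne0$, the boundary value of $\arg F'$ is the direction in which $F(x)$ moves as $x$ increases. This direction is $\g'(\sigma(x))$ for $x<0$ and $-\g'(\sigma(x))$ for $x>0$. In both cases $V(x)\equiv v(x)$ modulo $2\pi$. Both functions are continuous on each half-line and tend to $0$ at infinity, so they agree, and the claim follows.

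Consequently $V$ is the Poisson integral of $v$. The two sides of \eqref{eq_SC} therefore have the same imaginary part, and both vanish at infinity.
\end{proof}

\begin{corollary}\label{cor_formula}
For $0\le r\le t\le T$,
\begin{gather}
\pi W_t=\int_0^t\vartheta(r)\,d_r\ell(r,t),\label{eq_W}\\
x_+(r,t)^2\asymp x_-(r,t)^2\asymp s(t)-s(r)\asymp t-r.\label{eq_comp}
\end{gather}
In particular, $|\vartheta(t)-\vartheta(r)|\le C(t-r)^\beta$.
\end{corollary}

\begin{proof}
Comparing \eqref{eq_SC} with \eqref{eq_infty} gives $\pi W_t=-\int_\R v_t(x)\,dx$. Substituting $x=\pm x_\pm(r,t)$ on the two half-lines yields \eqref{eq_W}.

By the Plemelj--Privalov theorem, the Cauchy integral of a compactly supported H\"older function is continuous up to $\R$, and is bounded in terms of the exponent, the H\"older norm and the size of the support. By Lemmas~\ref{lem_holder} and~\ref{lem_SC}, then, $F_t'$ is continuous up to $\R$ and $|F_t'(x)|\asymp|x|$. Integrating between $0$ and $\pm x_\pm(r,t)$ gives $s(t)-s(r)\asymp x_\pm(r,t)^2$. In particular $x_+\asymp x_-$, so by \eqref{eq_loewner}
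\[
\partial_t(\ell^2)=4\,\frac{(x_++x_-)^2}{x_+x_-}\asymp1.
\]
Since $\ell(r,t)\to0$ as $t\searrow r$, we conclude that $\ell(r,t)^2\asymp t-r$.
\end{proof}

As $\vartheta(0)=\ell(t,t)=0$, integration by parts turns \eqref{eq_W} into \eqref{eq_intro}.

\subsection{Differences of the driving function}\label{sec_diff}

Extend $W$ and $\vartheta$ by zero to negative times, and set $\ell(r,t)=0$ unless $0\le r\le t$. Fix $0<h\le1/2$ and let $\Delta$ be the backward difference of step $h$ in the time variable: $\Delta W_t=W_t-W_{t-h}$ and $\Delta\ell(r,t)=\ell(r,t)-\ell(r,t-h)$.

\begin{proposition}\label{prop_diff}
For all $t\le T$,
\[
|\Delta W_t|\le
\begin{cases}
Ch^{\beta+1/2}&\text{if }\beta<1/2,\\
Ch\log(1/h)&\text{if }\beta\ge1/2,
\end{cases}
\qquad\text{and}\qquad
|\Delta^2W_t|\le Ch^{\beta+1/2}.
\]
\end{proposition}

\begin{proof}
We may assume that $t>0$. Each measure $d_r\ell(r,u)$ on $\R$ has total integral zero, and its only possible atom is at $r=0$, where $\vartheta$ vanishes. So \eqref{eq_W} gives
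\begin{equation}\label{eq_diff}
\pi\Delta^jW_t=\int_{(-\infty,t]}\bigl(\vartheta(r)-\vartheta(t)\bigr)\,d_r\Delta^j\ell(r,t),\qquad j=1,2.
\end{equation}
We cover the support $[0,t]$ by $(t-4h,t]$ and the intervals
\[
B_\delta=(t-2\delta,t-\delta],\qquad\delta=4h,8h,16h,\dots,\quad\delta\le t.
\]
Sums over $\delta$ run through these values, of which there are at most $C\log(1/h)$.

On $(t-4h,t]$ the integrand is at most $Ch^\beta$ in absolute value. For $u\le t$, the function $\ell(\cdot,u)$ jumps up at $0$ and then decreases, so by \eqref{eq_comp} its variation on this interval is at most $C\sqrt h$. The interval therefore contributes at most $Ch^{\beta+1/2}$ to \eqref{eq_diff}.

On $B_\delta$ the integrand is at most $C\delta^\beta$ in absolute value. Put $y_\pm(r,u)=1/x_\pm(r,u)$ for $0\le r<u$, and $y_\pm(r,u)=0$ for $r<0$. For $u\in[t-2h,t]$ and $r\in B_\delta$ we have $u-r\ge\delta/2$. On $B_\delta$, the function $y_\pm(\cdot,u)$ is thus nonnegative, nondecreasing and at most $C\delta^{-1/2}$. A product of $m\le3$ such functions is again monotone, so its variation on $B_\delta$ is at most $C\delta^{-m/2}$.

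By \eqref{eq_loewner}, for $r\le t-\delta$,
\begin{equation}\label{eq_kernel}
\Delta^j\ell(r,t)=2\sum_\pm\int_{t-h}^t\Delta^{j-1}y_\pm(r,u)\,du.
\end{equation}
For $j=1$ this has variation at most $Ch\delta^{-1/2}$ on $B_\delta$. Hence
\[
|\Delta W_t|\le Ch^{\beta+1/2}+Ch\sum_\delta\delta^{\beta-1/2}.
\]
This gives the bounds for $\Delta W$, and with them the bound for $\Delta^2W$ when $\beta<1/2$.

Now let $\beta\ge1/2$. Using \eqref{eq_loewner} once more,
\[
\Delta y_\pm(r,u)=y_\pm(r,u)\,y_\pm(r,u-h)\Bigl(\pm\Delta W_u-2\int_{u-h}^uy_\pm(r,w)\,dw\Bigr).
\]
By the bound just proved for $\Delta W_u$, the variation of this function on $B_\delta$ is at most $Ch\log(1/h)\delta^{-1}+Ch\delta^{-3/2}$. Inserting this in \eqref{eq_kernel} and \eqref{eq_diff}, we find
\[
|\Delta^2W_t|\le Ch^{\beta+1/2}+Ch^2\log(1/h)\sum_\delta\delta^{\beta-1}+Ch^2\sum_\delta\delta^{\beta-3/2}.
\]
Since $\beta\le1$, the first sum is at most $Ch^{\beta-1}\log(1/h)$ and the second is at most $Ch^{\beta-3/2}$. Each of the three terms is therefore at most $Ch^{\beta+1/2}$.
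\end{proof}

For $\beta\le1/2$, Proposition~\ref{prop_diff} is the assertion of Theorem~\ref{thm_reg}. For $\beta>1/2$ we finish with the standard passage from second differences to derivatives. The slope of $W$ over an interval of length $2h$ differs from its slope over either half by $|\Delta^2W|/(2h)\le Ch^{\beta-1/2}$, and these errors are summable under repeated halving. Hence the continuous functions $\Delta W_t/h$ converge uniformly on $(-\infty,T]$ along $h=2^{-n}$. They are the derivatives of the averages $h^{-1}\int_{t-h}^tW_u\,du$, which converge to $W$, so $W$ is $C^1$. Halving $[t-h,t]$ repeatedly towards either endpoint shows that $\Delta W_t/h$ is within $Ch^{\beta-1/2}$ of both $\dot W_t$ and $\dot W_{t-h}$. Thus
\[
|\dot W_t-\dot W_{t-h}|\le Ch^{\beta-1/2}.
\]
Finally, $\dot W_0=0$ because $W$ vanishes at negative times. This proves Theorem~\ref{thm_reg}. \qed

\section{Comments}\label{sec_comments}

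\subsection{The sharpness of Theorem~\ref{thm_reg}}\label{sec_sharp}

There is no cancellation in \eqref{eq_intro} when the curve always turns the same way, so the formula also gives lower bounds. Let $\theta$ be an increasing $\beta$-H\"older homeomorphism of $[0,1]$, and put $\g(s)=-\int_0^se^{i\theta(u)}du$. The real part of $\g$ is strictly decreasing, so $\g$ is a simple $C^{1,\beta}$ arc tangentially attached to $\R_+$.

For $\theta(s)=s^\beta$, \eqref{eq_intro} and \eqref{eq_comp} give
\[
-W_t\asymp\int_0^{s(t)}\sqrt{s(t)-u}\;u^{\beta-1}\,du\asymp t^{\beta+1/2}.
\]
Hence the H\"older exponents in the theorem cannot be increased.

For $\beta=1/2$, take $\theta(s)=1-\sqrt{1-s}$. The difference $\ell(r,T)-\ell(r,T-h)$ is nonnegative for all $r$. By \eqref{eq_loewner} and \eqref{eq_comp}, it is at least $ch(1-s(r))^{-1/2}$ for $0\le r<T-h$. Since $1-s(T-h)\asymp h$, we obtain for small $h$
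\[
W_{T-h}-W_T\ge ch\int_0^{s(T-h)}\frac{ds}{1-s}\ge ch\log(1/h).
\]
So the driving function of a $C^{1,1/2}$ curve need not be Lipschitz, and the modulus $h\log(1/h)$ is optimal.

\subsection{The constants}

In \cite{RW} the global geometry enters through a scale $R$ with two properties: discs of radius at most $R$ centered on $\g[0,S]$ meet $\g(-\infty,S]$ in connected sets, and $\g'$ oscillates by at most $1/5$ on intervals of length $R$. This scale controls $M$. Indeed, an arc whose chord is shorter than $4R/5$ then has length at most $5/4$ times its chord, while no arc exceeds its chord by more than $2S$. Thus $M\le5/4+5S/(2R)$, and the bounds of Theorem~\ref{thm_reg} can be expressed in terms of the quantities used in \cite{RW}.

\end{document}
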